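\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Condensate fraction in electron-phonon superconductors at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the condensate density $n_0$ of Cooper pairs, defined through
off-diagonal long-range order, in the isotropic Eliashberg theory.
For a small gap we show that the BCS formula must be divided by $1+\lambda$,
where $\lambda$ is the electron-phonon coupling. To leading order this lowers
the published condensate fractions of simple metals by a factor of two to three.
We then prove that the phonon frequency, rather than the gap, limits the
condensate. Without Coulomb repulsion, $n_0\le 2N(0)\Omega_*(T)$ for every
coupling, temperature and phonon spectrum, where
$\Omega_*(T)=\av{\Omega^2}/\av{\Omega\coth(\Omega/2T)}$. With a pseudopotential
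$\mu^*\le0.3$ the bound holds with another constant. Finally, for $\mu^*=0$ and
$\lambda\to\infty$ we prove that $n_0\to\kappa N(0)\Omega_*(T)$ uniformly in $T$,
with a universal number $0.07<\kappa<0.17$. The condensate thus saturates while
$T_c$ diverges, and most of it is lost far below $T_c$.
\end{abstract}

\section{Introduction}

The condensate fraction of a Fermi superfluid, defined by Yang through
off-diagonal long-range order (ODLRO) \cite{yang}, is by now well studied for
instantaneous interactions. In the BCS-BEC crossover it has been obtained from
mean-field theory \cite{smp,ortiz}, from Monte Carlo simulations \cite{astra}
and with pairing fluctuations \cite{pisani}. Recent numerical work treats
correlated lattice fermions \cite{karlsson,du}.

In a metal the attraction is carried by phonons and is retarded. The known
formulas for the condensate density nevertheless come from BCS theory
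\cite{kee,leggett}. The most detailed analysis is that of Salasnich
\cite{sala}, who obtained at weak coupling ($\hbar=k_B=1$)
\begin{equation}
n_0(0)=\frac{\pi}{4}N(0)\Delta=1.39\,N(0)T_c ,\qquad
\frac{n_0(T)}{n_0(0)}\simeq1-\Big(\frac{T}{T_c}\Big)^{3.16},
\label{old}
\end{equation}
the last relation being a fit. He tabulated the condensate fraction of six
metals and expected Eliashberg theory \cite{eliashberg,carbotte} to affect the
last digit of the entries. An estimate of the form $N(0)\Delta$ has lately been
applied also to strongly coupled hydrides \cite{pickett}.

Other properties of strongly coupled metals are better understood. The critical
temperature grows as $0.18\sqrt{\lambda\av{\Omega^2}}$ \cite{allen,kay,rens1}.
The free energy is that of a classical spin chain \cite{ya} and has a hidden
convexity \cite{rens2}. A large self-energy is known to reduce the superfluid
stiffness \cite{raines}, which is a different quantity from $n_0$. Pair
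amplitudes of particular metals have been computed by density functional methods
\cite{marques}. We know of no bound or strong-coupling law for the condensate
density in Eliashberg theory.

In this paper we express $n_0$ as a double Matsubara sum valid at any coupling
and derive three results from it. The first, Eq.~(\ref{small}), recovers the BCS
formula with an extra factor $1/(1+\lambda)$ and an error estimate. The second,
Eq.~(\ref{ceiling}), is an upper bound on $n_0$ that does not depend on
$\lambda$. The third, Eq.~(\ref{limit}), gives $n_0(T)$ for $\lambda\to\infty$
and shows that the bound is optimal up to its numerical factor, for every
spectrum and temperature. We close with a comparison with ultracold atoms.

\section{Eliashberg theory and ODLRO}

We consider a clean isotropic metal with a constant band density of states
$N(0)$ per spin. The phonon spectrum is described by
$\lambda=\int 2\alpha^2F(\Omega)\,d\Omega/\Omega$ and by the average $\av{\cdot}$
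over the probability measure $2\alpha^2F(\Omega)\,d\Omega/(\lambda\Omega)$ on
$\Omega>0$. We assume only that $\av{\Omega^2}$ is finite. The interaction is
\begin{equation}
\lambda(\nu)=\lambda\Big\langle\frac{\Omega^2}{\Omega^2+\nu^2}\Big\rangle
\le\frac{g^2}{\nu^2},\qquad g^2=\lambda\av{\Omega^2}.
\end{equation}

We write $\int dm$ for $2\pi T$ times the sum over the positive fermionic
Matsubara frequencies $\omega=\pi T,3\pi T,\dots$. At $T=0$ it means
$\int_0^\infty d\omega$. The frequencies are the midpoints of cells of width
$2\pi T$, so that
\begin{equation}
\int u\,dm\le\int_0^\infty u\,d\omega\quad\hbox{for convex }u\ge0,
\qquad \int_{\omega\le R}dm\le2R .
\label{midpoint}
\end{equation}
With $\nu_l=2\pi Tl$ we define the operator
\begin{equation}
(\Lambda u)(\omega)=\pi T\sum_{l\in\mathbb Z}\lambda(\nu_l)\,u(\omega+\nu_l),
\end{equation}
where $\pi T\sum_l$ becomes $\frac12\int d\nu$ at $T=0$. A prime will always
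denote evaluation at a second frequency $\omega'$, and
$\lambda^\pm=\lambda(\omega\pm\omega')$. At positive Matsubara frequencies
$\lambda^-\ge\lambda^+$, and
$\Lambda u=\frac12\int(\lambda^-\pm\lambda^+)u'\,dm'$, with the upper sign for
even $u$ and the lower sign for odd $u$.

Given a real even gap function $\Delta(\omega)$, put
$\varepsilon=\sqrt{\omega^2+\Delta^2}$, $c=\omega/\varepsilon$ and
$s=\Delta/\varepsilon$. The Eliashberg equations \cite{eliashberg,carbotte} are
\begin{equation}
Z\omega=\omega+\Lambda c,\qquad
\phi\equiv Z\Delta=\Lambda s-\phi_c\chi,\qquad
\phi_c=\mu^*\!\int\chi s\,dm .
\label{eli}
\end{equation}
Here $\mu^*\ge0$ is the Coulomb pseudopotential and $\chi$ is the indicator
function of $|\omega|\le\omega_c$, with a finite cutoff $\omega_c$. For
$\omega>0$ one has
$0\le\Lambda c\le\Lambda\,{\rm sgn}=\pi T\sum_{|\nu_l|<\omega}\lambda(\nu_l)
\le\lambda\omega$. Every solution therefore satisfies $1\le Z\le1+\lambda$.
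Since $|s|\le1$, both $\phi$ and $\Delta$ are bounded.

The operator $\Lambda$ multiplies $e^{i\omega t}$ by the phonon propagator in
imaginary time,
\begin{equation}
W(t)=\frac{\pi\lambda}{2}\Big\langle\Omega\,
\frac{\cosh(\Omega/2T-\Omega t)}{\sinh(\Omega/2T)}\Big\rangle ,
\qquad 0\le t\le 1/T,
\end{equation}
continued periodically. At $T=0$ the ratio is $e^{-\Omega t}$. We shall use the
two properties
\begin{equation}
\Big|\frac{dW}{dt}\Big|\le\frac{\pi g^2}{2},\qquad
\Gamma\equiv W(0)=\Lambda1=\frac{\pi g^2}{2\Omega_*(T)},
\label{W}
\end{equation}
where
\begin{equation}
\Omega_*(T)=\frac{\av{\Omega^2}}{\av{\Omega\coth(\Omega/2T)}} .
\end{equation}
The frequency $\Omega_*$ does not depend on $\lambda$. For a single Einstein mode
it equals $\Omega\tanh(\Omega/2T)$.

As in Refs.~\cite{yang,leggett,sala}, the number of condensed pairs is the
squared norm of the equal-time amplitude
$\av{\hat\psi_\downarrow({\bf r})\hat\psi_\uparrow({\bf r}')}$. Its Fourier
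component at band energy $\xi$ is the frequency sum of the anomalous Green
function $\phi/(E^2+\xi^2)$, where $E=Z\varepsilon$. Thus
\begin{equation}
n_0=N(0)\int_{-\infty}^{\infty}\Xi(\xi)^2\,d\xi,\qquad
\Xi(\xi)=\frac1\pi\int\frac{sE}{E^2+\xi^2}\,dm ,
\label{def}
\end{equation}
and the condensate fraction is $f=2n_0/n$, with $n$ the electron density.

\section{Gap function and condensate density}

The $\xi$ integral of the product of two Lorentzians $E/(E^2+\xi^2)$ is
$\pi/(E+E')$. Equation (\ref{def}) therefore becomes
\begin{equation}
n_0=\frac{N(0)}{\pi}\iint\frac{ss'}{E+E'}\,dm\,dm' .
\label{n0}
\end{equation}
This converges absolutely, because $E\ge\omega$ and $s=O(1/\omega)$. For $Z=1$
and constant $\Delta$ it is the BCS expression of Ref.~\cite{sala} with the
cutoff removed,
\begin{equation}
n_0^{\rm BCS}(\Delta,T)=\frac{N(0)\Delta^2}{2}\int_0^\infty
\frac{\tanh^2(\sqrt{\xi^2+\Delta^2}/2T)}{\xi^2+\Delta^2}\,d\xi .
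\end{equation}

For $\omega>0$ write $s=\sin\theta$ and $c=\cos\theta$, with $|\theta|<\pi/2$.
Eliminating $Z$ from Eq.~(\ref{eli}) gives the gap equation
\begin{align}
\omega s+c\,\phi_c\chi&=c\,\Lambda s-s\,\Lambda c\nonumber\\
&=\frac12\int\big[\lambda^-\sin(\theta'-\theta)
+\lambda^+\sin(\theta'+\theta)\big]dm' .
\label{gap}
\end{align}
As is well known, scattering with $\omega'=\omega$ cancels from this equation
\cite{allen,combescot}. It does not cancel from the denominator of
Eq.~(\ref{n0}). This is why the condensate and the gap behave differently.

\subsection{Small-gap condensate}

Suppose that $\Omega_-=1/\av{1/\Omega}$ is positive and that
$\omega_c\ge\Omega_-$. Take any nonzero solution of Eq.~(\ref{eli}), with any
$\mu^*$, and define
\[
a=\sup|\Delta|,\qquad D=a+\pi T,\qquad \ell=\ln(2+\Omega_-/D),\qquad
\Delta_0=\frac{\phi(\pi T)}{1+\lambda}.
\]
We assume $D\le\Omega_-$ and use units with $\Omega_-=1$. In this subsection the
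constants $C$ depend only on an upper bound for $\lambda$.

We have $|s|\le3a/(\omega+D)$ and
\[
|d\lambda(\nu)/d\nu|\le\lambda\av{\Omega/(\Omega^2+\nu^2)}
\le\lambda\min(1,1/|\nu|).
\]
For $\omega\le1$ the Coulomb term is constant, and so
$|\phi(\omega)-\phi(\pi T)|\le C\omega\int|s'|(1+\omega')^{-1}dm'\le Ca\ell\omega$.
For $\omega>1$ we use $|\phi|\le(1+\lambda)a$. The same derivative bound gives
$\lambda\omega-\Lambda\,{\rm sgn}\le\lambda\omega^2$ and
$\Lambda({\rm sgn}-c)\le\lambda\omega\int(1-c)\,dm\le\lambda\omega a$. In the last
step we applied Eq.~(\ref{midpoint}) to $1-\omega/\sqrt{\omega^2+a^2}$. Altogether,
\begin{equation}
|\phi-(1+\lambda)\Delta_0|\le\frac{Ca\ell\,\omega}{1+\omega},\qquad
0\le1+\lambda-Z\le\lambda\min(1,\omega+a).
\label{dev}
\end{equation}
In particular $\Delta_0=\Delta(\pi T)[1+O(D/\Omega_-)]$ is the low-frequency gap.

Now interpolate linearly between the pairs $(Z\omega,\phi)$ and
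$(1+\lambda)(\omega,\Delta_0)$, and let $E$ be the length of the pair and
$s=\phi/E$. At the second endpoint Eq.~(\ref{n0}) gives
$n_0^{\rm BCS}(\Delta_0,T)/(1+\lambda)$. Along the path $E\ge\omega$ and
$|s|\le Ca/(\omega+D)$. By Eq.~(\ref{dev}), the rate of change of $ss'/(E+E')$ due
to the unprimed variables is at most
\[
\frac{2|s'|\,\big(|\delta\phi|+|s|\,\omega\,|\delta Z|\big)}{E(E+E')}
\le\frac{Ca^2\ell}{(1+\omega)(\omega'+D)(\omega+\omega')} ,
\]
where $\delta$ denotes the difference between the endpoints. The right side is
convex in each variable, and its double integral is at most $Ca^2\ell^3$. The
primed variables contribute equally. Restoring units, we obtain
\begin{equation}
\Big|\,n_0-\frac{n_0^{\rm BCS}(\Delta_0,T)}{1+\lambda}\Big|
\le C\,N(0)\,\frac{a^2\ell^3}{\Omega_-}.
\label{small}
\end{equation}

When $a$ is of the order of $\Delta_0>0$ and much smaller than $\Omega_-$,
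Eq.~(\ref{small}) gives at zero temperature
\begin{equation}
n_0(0)\simeq\frac{\pi}{4}\frac{N(0)\Delta_0}{1+\lambda}
=\frac{\pi}{4}\frac{N_\gamma(0)\Delta_0}{(1+\lambda)^2}.
\label{corrected}
\end{equation}
Here $N_\gamma(0)=(1+\lambda)N(0)$ is the density of states measured by the
specific heat. Reference \cite{sala} inserts $N_\gamma(0)$ in Eq.~(\ref{old}), so
its condensate fractions must be divided by $(1+\lambda)^2$. Table 1 shows the
outcome. These are leading-order values, since we have not evaluated the constant
in Eq.~(\ref{small}).

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\lambda$ & $f(0)$ [$10^{-5}$], BCS & $f(0)$ [$10^{-5}$], Eq.~(\ref{corrected})\\
\hline
Cd & 0.38 & 0.9 & 0.5\\
Zn & 0.38 & 1.2 & 0.6\\
Al & 0.38 & 2.5 & 1.3\\
Tl & 0.71 & 5.9 & 2.0\\
In & 0.69 & 10.8 & 3.8\\
Sn & 0.60 & 8.4 & 3.3\\
\hline
\end{tabular}
\end{center}
\caption{Zero-temperature condensate fraction of simple metals. The couplings are
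from Ref.~\cite{mcmillan} and the BCS values from Ref.~\cite{sala}.}
\end{table}

\subsection{Condensate at arbitrary coupling}

We now drop the assumptions of the previous subsection and prove the following.
{\it For $\mu^*=0$, every solution of Eq.~(\ref{eli}), at any $\lambda>0$ and
$T\ge0$, satisfies}
\begin{equation}
n_0\le2\,N(0)\,\Omega_*(T).
\label{ceiling}
\end{equation}
The proof bounds in turn the gap, the renormalization $Z$ and the high-frequency
tail of $s$. We keep $\mu^*$ arbitrary in the first two steps, for later use.

\paragraph{The gap.}
For $a>0$ let $\varepsilon_a=\sqrt{\omega^2+a^2}$ and
$Z_a=1+\omega^{-1}\Lambda(\omega/\varepsilon_a)$. In terms of modified Bessel
functions,
\[
\frac1{\varepsilon_a}=\frac2\pi\int_0^\infty K_0(at)\cos\omega t\,dt,\qquad
\frac{\omega}{\varepsilon_a}=\frac{2a}\pi\int_0^\infty K_1(at)\sin\omega t\,dt .
\]
Applying $\Lambda$ inserts a factor $W(t)$. An integration by parts,
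Eq.~(\ref{W}) and $\int_0^\infty tK_0(t)\,dt=1$ give
\[
\omega\Lambda\frac1{\varepsilon_a}-\Lambda\frac{\omega}{\varepsilon_a}
=-\frac2\pi\int_0^\infty\frac{dW}{dt}K_0(at)\sin\omega t\,dt
\le\frac{g^2\omega}{a^2},
\]
that is,
\begin{equation}
\Lambda(1/\varepsilon_a)\le Z_a-1+g^2/a^2 .
\label{super}
\end{equation}
Whenever $|\Delta|\le a$ everywhere, we have $|s|\le a/\varepsilon_a$ and
$c\ge\omega/\varepsilon_a$, and hence $Z\ge Z_a$. Equations (\ref{eli}) and
(\ref{super}) then yield
\[
|\Delta|\le a-\frac{a-g^2/a-|\phi_c|}{Z_a}.
\]
Choose $a=\sup|\Delta|$. Since $Z_a\le1+\lambda$, the numerator cannot be
positive. Therefore
\begin{equation}
|\Delta|\le G,\qquad\hbox{where }G>0\hbox{ solves }G^2=g^2+|\phi_c|\,G .
\label{G}
\end{equation}
For the rest of this section we use units with $G=1$, so that $g\le1$.

\paragraph{The renormalization.}
Let $\psi(\omega)=(1+\omega^2)^{-p}$ with $p>0$. From
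$[1+(\omega+\nu)^2][1+(\omega-\nu)^2]\le(1+\omega^2)^2(1+\nu^2)^2$ and the
inequality of arithmetic and geometric means we get
$\psi(\omega+\nu)+\psi(\omega-\nu)\ge2\psi(\omega)\psi(\nu)$. Thus
$\Lambda\psi\ge\psi\cdot(\Lambda\psi)(0)$. The value $(\Lambda\psi)(0)$ is
$\frac2\pi\int_0^\infty K_0W\,dt$ for $p=1/2$ and $\int_0^\infty e^{-t}W\,dt$ for
$p=1$. Using $W(t)\ge\Gamma-\pi t/2$ we find
\begin{equation}
\Lambda\frac1{\varepsilon_1}\ge\frac{\Gamma-1}{\varepsilon_1},\qquad
\Lambda\frac1{\varepsilon_1^2}\ge\frac{\Gamma-\pi/2}{\varepsilon_1^2}.
\label{mult}
\end{equation}
Equation (\ref{super}) with $a=1$ gives
$Z\ge Z_1\ge\Lambda(1/\varepsilon_1)$, so $Z\varepsilon_1\ge\Gamma-1$. Adding
$Z\ge1$ we obtain $Z\ge\Gamma/(1+\varepsilon_1)$.

Define $y=|s|\sqrt{\Gamma/E}$. Since $E+E'\ge2\sqrt{EE'}$, Eq.~(\ref{n0}) implies
\begin{equation}
n_0\le\frac{N(0)}{2\pi\Gamma}\Big(\int y\,dm\Big)^2 .
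\label{ny}
\end{equation}
The bound on $Z$, together with $|s|\varepsilon_1\le1$, gives
\begin{equation}
\omega y^2\le s^2c\,(1+\varepsilon_1)\le s^2c+|s|c
\le\frac{2}{3\sqrt3}+\frac12<(0.95)^2 .
\label{y}
\end{equation}

\paragraph{The tail.}
Now let $\mu^*=0$, so that $g=1$. We use the half-angle variable
$\tau=\tan(|\theta|/2)$, familiar from the Riccati form of quasiclassical theory
\cite{schopohl}. For $\theta,\theta'\in[0,\pi/2]$,
\[
\sin(\theta'\mp\theta)=\frac{2(\tau'\mp\tau)}{1+\tau^2}\,
\frac{1\pm\tau\tau'}{1+\tau'^2}\le\frac{2(\tau'\mp\tau)}{1+\tau^2}.
\]
The first line of Eq.~(\ref{gap}) implies
$\omega|s|\le c\,\Lambda|s|-|s|\,\Lambda c$, so $|\theta|$ satisfies
Eq.~(\ref{gap}) as an inequality. We insert $|s|=2\tau/(1+\tau^2)$ and use
$\int\lambda^+dm'\le g^2/\omega$, which follows from Eq.~(\ref{midpoint}). The
result is the linear inequality
\begin{equation}
\Big(\omega-\frac{g^2}{\omega}\Big)\tau\le(\Lambda-\Gamma)\tau ,
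\label{kato}
\end{equation}
where $\tau$ is extended as an even function.

The function $\tau$ is integrable. Indeed $s=O(1/\omega)$ gives
$\Lambda s=O(1/\omega)$, and then $s=O(1/\omega^2)$ by Eq.~(\ref{eli}). We may
therefore multiply Eq.~(\ref{kato}) by a bounded even function $w\ge0$, integrate,
and move the symmetric operator $\Lambda$ onto $w$. Take
$w=1-1/\varepsilon_1^2$. By Eq.~(\ref{mult}),
$(\Lambda-\Gamma)w\le\pi/(2\varepsilon_1^2)$, and so
\[
\int\omega\tau\,dm\le\int\frac{(2\omega+\pi/2)\,\tau}{1+\omega^2}\,dm .
\]
By Eq.~(\ref{G}), $\tau\le x\equiv\varepsilon_1-\omega$. Moreover
$(2\omega+\pi/2)x=1-x^2+\pi x/2\le1+\pi^2/16$ and
$\int dm/(1+\omega^2)=\frac\pi2\tanh(1/2T)$. Hence
\begin{equation}
\int\omega\tau\,dm\le\frac\pi2\Big(1+\frac{\pi^2}{16}\Big)<2.54 .
\label{tail}
\end{equation}

It remains to combine the estimates. The first inequality in Eq.~(\ref{y}) gives
$y\le2\tau\sqrt{(1+\varepsilon_1)/\omega}$. Treating $\omega\le4$ and
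$\omega\ge4$ separately, we find
\[
y\,\min\{1,(\omega/4)^{3/2}\}\le\tfrac14\big(1+\sqrt{17}\big)^{1/2}\omega\tau
\le0.57\,\omega\tau .
\]
We bound the remaining part of $y$ by $y\le0.95\,\omega^{-1/2}$ and get
\begin{equation}
y\le0.95\,\big(\omega^{-1/2}-\omega/8\big)_++0.57\,\omega\tau .
\label{major}
\end{equation}
The function $(\omega^{-1/2}-\omega/8)_+$ is convex and has integral $3$.
Equations (\ref{midpoint}) and (\ref{tail}) then give
\begin{equation}
\int y\,dm\le2.85+0.57\times2.54<4.3 .
\label{J}
\end{equation}
Restoring units in Eq.~(\ref{ny}) and using Eq.~(\ref{W}), we conclude that
$n_0\le(4.3/\pi)^2N(0)\Omega_*$. This proves Eq.~(\ref{ceiling}).

\subsection{Condensate with Coulomb repulsion}

{\it For $0<\mu^*\le0.3$ and any cutoff $\omega_c$, every solution of
Eq.~(\ref{eli}) satisfies $n_0\le CN(0)\Omega_*(T)$.} In this subsection $C$
denotes absolute constants. We choose the overall sign of $\Delta$ so that
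$\phi_c\ge0$. Equation (\ref{G}) then reads $1=g^2+\phi_c$.

Fix a smooth even function $0\le w\le1$ that vanishes for $|\omega|\le1$ and
equals $1$ for $|\omega|\ge3/2$. For $R\ge1$ let $w_R(\omega)=w(\omega/R)$. Its
second differences with step $\nu$ are at most $C\min(1,\nu^2/R^2)$, so
$(\Lambda-\Gamma)w_R\le Cg^2/R$. For $\omega\ge3R/2$ the function $w_R$ is maximal,
so there $(\Lambda-\Gamma)w_R\le0$. Suppose that an integrable function
$0\le\tau\le1/\varepsilon_1$ obeys Eq.~(\ref{kato}) for $\omega>R$. Testing with
$w_R$ and using Eq.~(\ref{midpoint}) gives
\begin{equation}
\int_{\omega\ge3R/2}\omega\tau\,dm\le Cg^2 .
\label{tailR}
\end{equation}

We first apply this with $R=1$ to $\tau=\tan(\theta_+/2)$, where
$\theta_+=\max(\theta,0)$. Where $\theta\le0$, Eq.~(\ref{kato}) is trivial. Where
$\theta>0$ and $\omega>1$, Eq.~(\ref{G}) gives $\theta\le\pi/4$. Replacing a
negative $\theta'$ by zero then increases both sines in Eq.~(\ref{gap}), and the
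Coulomb term can be dropped because it is nonnegative. So Eq.~(\ref{kato}) holds
for $\omega>1$, and
\[
\int s_+\,dm\le3+Cg^2 .
\]
It follows that $1-g^2=\phi_c\le0.9+Cg^2$. In arbitrary units this says that
$G\le Cg$.

Next we bound the negative part of $s$. Below $\omega_c$ its integral is at most
$\int s_+\,dm$, because $\phi_c\ge0$. Above $\omega_c$ there is no Coulomb term, so
Eq.~(\ref{tailR}) applies to $\tan(|\theta|/2)$ with $R=\max(1,\omega_c)$. The
interval between $\omega_c$ and $3R/2$ contributes at most $3$, since
$|s|\le1/\varepsilon_1$. Thus $\int|s|\,dm\le C$.

By Eq.~(\ref{y}), $y\le\omega^{-1/2}$ everywhere and $y\le2|s|$ for $\omega\ge1$.
Hence $\int y\,dm\le C$. In arbitrary units Eq.~(\ref{ny}) now gives
$n_0\le CN(0)G^2/\Gamma$, and the claim follows from $G\le Cg$ and Eq.~(\ref{W}).

\section{Strong coupling and condensate saturation}

In this section $\mu^*=0$ and we use units with $g=1$. The equilibrium state
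minimizes the free energy, and its gap can be taken nonnegative \cite{ya}. Up to
an additive constant and a factor $2N(0)$, the spin-chain free energy of
Ref.~\cite{ya} is
\begin{align}
H[\rho]=\int\omega(1-c)\,dm
&+\frac14\iint(\lambda^--\lambda^+)(1-cc'-ss')\,dm\,dm'\nonumber\\
&+\frac12\iint\lambda^+\big({\bf 1}_{\omega+\omega'\le1}-ss'\big)\,dm\,dm' .
\label{H}
\end{align}
We regard it as a functional of $\rho=s^2\in[0,1]$, with $\int\omega\rho\,dm$
finite. We call $H_\infty$ the same expression with $dm=d\omega$ and
$\lambda(\nu)=1/\nu^2$. This is the usual strong-coupling model at zero
temperature \cite{combescot}. The indicator function makes $H_\infty$ finite, for
example at $\theta=\frac\pi2(1-\omega)_+$.

The products $ss'=\sqrt{\rho\rho'}$ and $cc'=\sqrt{(1-\rho)(1-\rho')}$ are concave,
so $H$ is convex. A hidden convexity of this free energy was used by Rens
\cite{rens2} to prove existence and uniqueness at positive temperature. We need
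$T=0$ and the limit $\lambda\to\infty$ as well, so we give the argument. Since
$d^2(1-c)/d\rho^2\ge1/4$, comparing a minimizer $\rho$ with $(\rho+\sigma)/2$ shows
that
\begin{equation}
\int\omega(\sigma-\rho)^2dm\le16\,\big(H[\sigma]-H[\rho]\big)
\label{stab}
\end{equation}
for every $\sigma$. In particular the minimizer is unique.

The only negative contribution to Eq.~(\ref{H}) comes from $\omega+\omega'>1$. For
$R\ge\max(1,2\pi T)$, the inequality $2ss'\le\rho+\rho'$ gives
\begin{equation}
\frac12\iint_{\omega+\omega'>R}\lambda^+ss'\,dm\,dm'
\le\int\frac{\rho\,dm}{\max(R,\omega)} .
\label{neg}
\end{equation}
As $\rho\le2(1-c)$, we get $H\ge\frac12\int\omega(1-c)\,dm-C$, with $C$ uniform for
$2\pi T\le1$. A bound on $H$ therefore bounds each term of Eq.~(\ref{H}) and makes
Eq.~(\ref{neg}) of order $1/R$. On compact sets away from $\omega=\omega'$ the
integrands are bounded, continuous and convex, so their integrals are lower
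semicontinuous under weak-$*$ convergence of $\rho$. Exhausting the domain shows
that $H$ is lower semicontinuous too. Hence both $H$ and $H_\infty$ have a
minimizer.

The minimizer of $H$ solves Eq.~(\ref{eli}). Indeed the derivative of $H$ with
respect to $\theta$ is $(\omega+\Lambda c)s-c\,\Lambda s$. It is positive at
$\theta=\pi/2$ and nonpositive at $\theta=0$, so at a minimum it must vanish.

We call $\rho_*=s_*^2$ the minimizer of $H_\infty$. Now fix the shape of the
spectrum and let $\lambda_j\to\infty$ with bounded physical temperatures. In our
units $T_j\to0$, and the kernels tend to $1/\nu^2$ from below, uniformly on compact
sets of $\nu\neq0$. Let $\rho_j$ minimize the corresponding functional $H_j$. We
view functions on the Matsubara frequencies as constant on the cells, and we show
that $\rho_j\to\rho_*$.

Let $\sigma_j$ be the average of $\rho_*$ over each cell, or $\rho_*$ itself if
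$T_j=0$. The diagonal cells do not contribute to the second term of
Eq.~(\ref{H}), so we omit them there. By Jensen's inequality, $H_j[\sigma_j]$ is
at most the integral (\ref{H}) evaluated on $\rho_*$ with the cellwise constant
kernels. These kernels are bounded by $4/(\omega\mp\omega')^2$. The resulting
majorant is integrable, because $H_\infty[\rho_*]$ is finite and
\[
1-cc'-ss'\le\min\{1-ss',\,\rho+\rho'\}.
\]
Dominated convergence gives $\limsup H_j[\sigma_j]\le H_\infty[\rho_*]$.

In particular $H_j[\rho_j]$ is bounded. The semicontinuity argument above applies
also when the kernels converge locally uniformly. Passing to weak-$*$ convergent
subsequences, it gives $\liminf H_j[\rho_j]\ge H_\infty[\rho_*]$. Equation
(\ref{stab}) with $\sigma=\sigma_j$ now shows that
\begin{equation}
\rho_j\to\rho_*\quad\hbox{in measure on bounded intervals.}
\label{conv}
\end{equation}

\subsection{Finite-temperature condensate}

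Equation (\ref{eli}) gives $E=\omega c+c\,\Lambda c+s\,\Lambda s$, which we rewrite
as
\[
\Gamma-E=-\omega c+\frac12\int(\lambda^--\lambda^+)(1-cc'-ss')\,dm'
+\int\lambda^+(1-ss')\,dm' .
\]
Along our sequence the second term is bounded in $L^1$, because $H_j[\rho_j]$ is
bounded. The third term lies between $0$ and $1/\omega$. On the other hand
$\Gamma/g=\pi g/(2\Omega_*)$ diverges. Hence $E/\Gamma\to1$, and by
Eq.~(\ref{conv}) $y\to s_*$, in measure on bounded intervals.

By Eq.~(\ref{y}) the step function $y$ is at most $\sqrt{2/\omega}$. For $R\ge1$,
Eqs.~(\ref{y}) and (\ref{tail}) give $\int_{\omega>R}y\,dm\le C/R$. Therefore
$y\to s_*$ in $L^1$, and by Eq.~(\ref{J})
\begin{equation}
A\equiv\int_0^\infty s_*\,d\omega\le4.3 .
\label{A}
\end{equation}
The function $\Gamma ss'/(E+E')$ is bounded by $yy'/2$ and converges locally in
measure to $s_*s_*'/2$. So we may pass to the limit in Eq.~(\ref{n0}). In arbitrary
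units we obtain $\Gamma n_0/(N(0)g^2)\to A^2/2\pi$, that is,
$n_0/(N(0)\Omega_*)\to A^2/\pi^2$.

This holds along every sequence with bounded temperatures. If instead
$T\to\infty$, then $\Omega_*\le\av{\Omega^2}/2T$ tends to zero, and so does $n_0$
by Eq.~(\ref{ceiling}). We have proved that {\it for $\mu^*=0$ and any fixed shape
of the spectrum, the equilibrium condensate density satisfies}
\begin{equation}
\lim_{\lambda\to\infty}\ \sup_{T\ge0}\
\Big|\frac{n_0(T)}{N(0)}-\kappa\,\Omega_*(T)\Big|=0,\qquad
\kappa=\frac{A^2}{\pi^2}.
\label{limit}
\end{equation}
The number $\kappa$ does not depend on the spectrum, and we show below that it is
positive. For an Einstein mode it follows that
\begin{equation}
\frac{n_0(T)}{n_0(0)}\to\tanh\frac{\Omega}{2T}.
\label{tanh}
\end{equation}
For a Debye spectrum, $\alpha^2F\propto\Omega^2$ up to $\omega_D$, the limiting
ratio behaves at low temperature as $1-12\zeta(3)(T/\omega_D)^3$.

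Since $T_c$ grows as $\sqrt\lambda$ \cite{allen,kay}, both laws in Eq.~(\ref{old})
fail at strong coupling. The ratio $n_0(0)/(N(0)T_c)$ falls as $\lambda^{-1/2}$
instead of staying near $1.39$. The ratio $n_0(T)/n_0(0)$ tends to zero at every
fixed $T/T_c>0$.

\subsection{Zero-temperature sum rules}

We now bound $\kappa$ by means of two exact sum rules for $\rho_*$. They come from
deformations of the frequency axis, in the spirit of Derrick's scaling argument
\cite{derrick}. In this subsection $s$ and $c$ refer to $\rho_*$. We write
\[
M_k=\int_0^\infty\omega^k(1-c)\,d\omega,\qquad H_\infty=M_1+I .
\]
The dilation $\rho(\omega)\to\rho(\omega/b)$ multiplies $M_1$ by $b^2$. In $I$ it
only rescales the indicator function, which adds $-\frac12\ln b$. Stationarity at
$b=1$ gives the first sum rule,
\begin{equation}
M_1=\frac14 .
\label{M1}
\end{equation}

For the second one, replace $\rho_*$ by $\rho_*\circ\Phi^{-1}$, where
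$\Phi=\omega+\eta v$, $v=\omega^3/(1+\omega^2/R^2)$ and $\eta$ is small. After a
change of variables, the kernel $(x-z)^{-2}$, with $x=\omega$ and $z=\pm\omega'$,
becomes $\dot\Phi(x)\dot\Phi(z)/[\Phi(x)-\Phi(z)]^2$, where a dot denotes the
derivative. Its $\eta$ derivative at $\eta=0$ is
\[
\frac{\dot v(x)+\dot v(z)}{(x-z)^2}-2\,\frac{v(x)-v(z)}{(x-z)^3}
={\rm Re}\,\frac{1}{(1+ix/R)^2(1+iz/R)^2}=pp'\mp qq' .
\]
This follows from $v(x)=R^2x-R^4\,{\rm Re}\,(x-iR)^{-1}$, with
\[
p=\frac{1-\omega^2/R^2}{(1+\omega^2/R^2)^2},\qquad
q=\frac{2\omega/R}{(1+\omega^2/R^2)^2}.
\]

This time the indicator function contributes nothing. To see it, write $I$ as the
limit for $\delta\to0$ of $\frac12\ln(1/\delta)$ plus the integral over
$\omega+\omega'>\delta$ without the indicator. The map $\Phi$ moves the boundary of
that region only by a relative amount $O(\delta^2)$. We may also differentiate
under the integral sign. The first three derivatives of $v$ are bounded, so the
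difference quotients of the kernels are at most $C_R/[1+(\omega-\omega')^2]$, and
they multiply functions bounded by $\rho+\rho'$. Stationarity at $\eta=0$
therefore reads
\[
\int\frac{d(\omega v)}{d\omega}(1-c)\,d\omega
=\frac12\Big[\Big(\int q\,d\omega\Big)^2-\Big(\int qc\,d\omega\Big)^2
+\Big(\int ps\,d\omega\Big)^2\Big].
\]

Let $R\to\infty$. Since $\int q\,d\omega=R$ and $R\int q(1-c)\,d\omega\to2M_1$, the
right side tends to $2M_1+A^2/2$. On the left, $d(\omega v)/d\omega$ lies between
$0$ and $4\omega^3$ and tends to $4\omega^3$. By Fatou's lemma $M_3$ is finite, and
by dominated convergence
\begin{equation}
M_3=\frac{1+A^2}{8}.
\label{M3}
\end{equation}

To bound $A$ from above we use $s+uc\le\sqrt{1+u^2}$ with
$u=(3\omega+\omega^3)/2$. The substitution $\omega=2\sinh x$ turns $u$ into
$\sinh3x$, so that $\int_0^\infty(\sqrt{1+u^2}-u)\,d\omega=3/4$. Hence
\[
A\le\frac34+\frac32M_1+\frac12M_3=\frac{19+A^2}{16}.
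\]
The branch $A\ge8+3\sqrt5$ is excluded by Eq.~(\ref{A}), so $A\le8-3\sqrt5<1.292$.

For the lower bound we first show that $s$ decreases. For $b>1$ the function
$\rho_b(\omega)=\rho_*(\omega/b)$ minimizes $b^{-2}M_1+I$. Replace $\rho_*$ by
$\min(\rho_*,\rho_b)$ in $H_\infty$, and $\rho_b$ by $\max(\rho_*,\rho_b)$ in its
own functional. Ordering the factors can only increase the sum of the two products
$ss'$, and likewise for $cc'$. So the sum of the two terms $I$ does not increase.
The other terms change by $-(1-b^{-2})d$, where
$d=M_1[\rho_*]-M_1[\min(\rho_*,\rho_b)]\ge0$. Minimality forces $d=0$, that is,
$s(\omega)\le s(\omega/b)$ almost everywhere. Averaging over $1/b\in(0,1)$ gives
\[
\omega s\le S(\omega)\equiv\int_0^\omega s'\,d\omega' .
\]

By Eqs.~(\ref{G}) and (\ref{conv}), $s\le1/\varepsilon_1$. Thus
$S\le{\rm arsinh}\,\omega$ and $c\ge\omega/\varepsilon_1\ge\tanh S$. Equation
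(\ref{M1}) now gives
\[
\frac14=\int_0^\infty\frac{\omega s^2}{1+c}\,d\omega
\le\int_0^A\frac{S\,dS}{1+\tanh S}
=\frac{A^2}{4}+\frac{1-(1+2A)e^{-2A}}{8}.
\]
The right side increases with $A$ and equals $0.249\ldots$ at $A=0.86$. We conclude
that
\begin{equation}
0.86<A<1.292,\qquad 0.07<\kappa<0.17 .
\label{kappa}
\end{equation}

\section{Phonon superconductors vs ultracold atoms}

In an atomic Fermi gas the interaction is instantaneous. The mean-field condensate
fraction at $T=0$ grows with the attraction and approaches one in the molecular
limit \cite{smp,ortiz,sala}. A metal described by Eliashberg theory behaves
differently. For a parabolic band $N(0)=3n/(4\epsilon_F)$, and for $\mu^*=0$
Eqs.~(\ref{ceiling}), (\ref{limit}) and (\ref{kappa}) give
\begin{equation}
f\le\frac{3\,\Omega_*(T)}{\epsilon_F},\qquad
\lim_{\lambda\to\infty}f=\frac{3\kappa}{2}\,\frac{\Omega_*(T)}{\epsilon_F}
<0.26\,\frac{\Omega_*(T)}{\epsilon_F}.
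\end{equation}
The condensate fraction never exceeds the order of the adiabatic ratio.

The reason is visible in Eq.~(\ref{def}). At strong coupling the pair amplitude
$\Xi(\xi)$ has an area of order $g$, which is the scale of the gap. The phonons
that bind the pairs also spread each electron over a range $\Gamma\gg g$ of band
energies. The squared norm of $\Xi$ is then of order $g^2/\Gamma$, and $\lambda$
cancels from this ratio. Thermal phonons increase $\Gamma$ long before they affect
the gap, which explains Eq.~(\ref{tanh}).

All our statements concern the Eliashberg equations with a constant density of
states. These describe a metal only while $\Gamma\ll\epsilon_F$, and they cease to
apply when a strong coupling destabilizes the lattice or forms polarons
\cite{chubukov,ya2}. Equation (\ref{limit}) is therefore an asymptotic law of the
theory, with the same status as the $\sqrt\lambda$ law for $T_c$. The upper bounds
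hold at every finite coupling.

\section{Conclusions}

We have extended the calculation of the condensate density of a metal from
weak-coupling BCS theory to Eliashberg theory at arbitrary coupling. For small
gaps the BCS value is divided by $1+\lambda$, or by $(1+\lambda)^2$ if the density
of states is taken from the specific heat. At any coupling $n_0$ is at most a
constant times $N(0)\Omega_*(T)$. For $\mu^*=0$ it tends to
$\kappa N(0)\Omega_*(T)$ as $\lambda\to\infty$. We have not found $\kappa$ in closed
form, nor the best constant in Eq.~(\ref{ceiling}), which lies between $\kappa$
and $2$. The correction for simple metals is large enough to matter in a
measurement of the condensate, such as the neutron scattering experiment proposed
by Chakravarty and Kee \cite{kee}.

\end{document}
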